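\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{\bf Universal reflection of grazing waves from periodic gratings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogomolny and Schmit extracted from the exact solution for an array of
parallel half-planes the semiclassical limit of the intensities reflected at
small angles. We prove that this limit, together with its phases, is shared by
gratings of general shape with one crest per period. For a crest of order $m$
with two reflecting flanks the relative error is
$O(k^{-1/(4m-2)+\varepsilon})$, where $k$ is the wave number. Up to any power
of $1/k$, the shape affects the small-angle scattering matrix only through a
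bounded number of parameters. The result holds at all large $k$ for Dirichlet
profiles such as the sinusoid and the sawtooth. Outside a very small set of
parameters it also holds for Neumann conditions and for arbitrary structures
below the crests.
\end{abstract}

\section{Introduction}

When a short wave slides along a periodic row of obstacles, each obstacle lies
in the penumbra of many others, and the field cannot be described by
successive diffraction coefficients. With the period as the unit of length,
this happens at grazing angles $\varphi$ of the order of $k^{-1/2}$. The
natural variables are
\begin{equation}
Q=\frac{k}{\pi},\qquad u=\sqrt Q\sin\frac{\varphi}{2},\qquad
u_n=\sqrt Q\sin\frac{\varphi_n}{2}=\sqrt{u^2+n},
\label{variables}
\end{equation}
where $\varphi_n$ is the direction of the $n$th reflected wave.

For an array of parallel Dirichlet half-planes the reflection coefficients
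$R_n$ were found exactly by Carlson and Heins \cite{CH}. Bogomolny and Schmit
\cite{BS} deduced from this solution the limit of $|R_n|^2$ as $k\to\infty$
at fixed $u$ and $n$, as well as the expansion
\begin{equation}
R_0=-1-2(1-i)\zeta(\tfrac12)u+\ldots
\label{zeta}
\end{equation}
They obtained no error bounds. Their limit does not depend on the inclination
of the half-planes, unless these are perpendicular to the row. The theory of
superscars in polygonal billiards applies (\ref{zeta}) to rows of wedges, for
which there is no exact solution. There it rests on the Kirchhoff
approximation \cite{BPS}, whose justification is pointed out as a difficulty
in \cite{B}.

The parabolic model with absorbing screens goes back to Weinstein \cite{W}
and has been extended by Shanin and Korol'kov \cite{SK}. The work closest to
ours is that of Zalipaev and Popov \cite{ZP,Z} on smooth periodic boundaries.
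They built the field from multiply diffracted Fock-type waves, summed these by
a Wiener--Hopf equation, and obtained two leading terms. The reduction of
rounded crests to a Wiener--Hopf problem is thus due to them. We know of no
estimate of the distance between any of these approximations and the true
solution for a general grating.

The purpose of this paper is to prove such an estimate. The simplest case of
the result is the following. Let $y=f(x)$ be a continuous periodic Dirichlet
boundary, made of finitely many arcs per period, with $f$ analytic up to the
ends of each arc. Suppose that $f$ has one highest point per period, placed at
the origin. Let $m$ be the larger of the orders to which $f$ vanishes on the
two sides of this point, and put $\gamma=1/(4m-2)$. Then for every
$0<\varepsilon<\gamma$
\begin{equation}
R_n=-\frac{2u}{u+u_n}\,U(u)U(u_n)
\Big[1+O\big((u+u_n)k^{-\gamma+\varepsilon}\big)\Big],
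\label{main}
\end{equation}
uniformly for $0<u,u_n\le k^{\gamma-\varepsilon}$, where
\begin{equation}
U(v)=\frac{e^{i\pi/4}}{\sqrt{8\pi}\,v}\exp\Big(-\sum_{j=1}^\infty
\frac{1}{2j}\operatorname{erfc}\big(e^{-i\pi/4}\sqrt{2\pi j}\,v\big)\Big).
\label{U}
\end{equation}
For a sawtooth $\gamma=1/2$, and for a sinusoid $\gamma=1/6$. Up to
normalization $U$ is Weinstein's function. Its classical expansion
$\log U(v)=(1-i)\zeta(\frac12)v+O(v^3)$ \cite{W} gives back (\ref{zeta}).

The proof never computes the field near a crest. It shows that the exact field
obeys a Wiener--Hopf equation up to an unknown polynomial of bounded degree,
and that current conservation forces this polynomial to be small. For this
reason it applies equally to corners, to rounded and flattened crests, and to
gratings with cavities.

The paper is organized as follows. Section~\ref{general} fixes the notation
and states the results. Section~\ref{exact} collects exact relations.
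Section~\ref{flank} shows that the shadowed side of a crest does not radiate
at small angles. Sections~\ref{factor} and \ref{small} prove the main theorem,
and Section~\ref{bounds} verifies its hypothesis on the size of the field.
Section~\ref{planes} returns to half-planes and gives the first correction to
the limit of \cite{BS}. Section~\ref{summary} is a summary.

\section{Generalities}\label{general}

A grating is an open set $\Omega\subset\mathbb R^2$, of period $1$ in $x$,
with the Dirichlet or the Neumann Laplacian defined by its quadratic form. We
assume that $\Omega\supset\{y>f(x)\}$, where $f$ is a periodic Lipschitz
function such that
\begin{equation}
f(0)=0,\qquad f(x)\le-c\operatorname{dist}(x,\mathbb Z)^m
\label{crest}
\end{equation}
for some $c>0$ and some real $m\ge1$. As before, $\gamma=1/(4m-2)$. The part
of $\Omega$ below the graph is arbitrary.

We call the right flank {\em reflecting} if, for some $0<x_0<1/2$, the graph
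over $(0,x_0]$ belongs to $\partial\Omega$ and
\begin{equation}
f(x)=-x^pa(x),\qquad 0\le x\le x_0,\quad 1\le p\le m,
\label{flankdef}
\end{equation}
with $a$ smooth and positive on $[0,x_0]$. A reflecting left flank is defined
symmetrically, with its own $p$ and $a$.

Put
\[
q(z)=k-2\pi z^2,\qquad b(z)=2\sqrt{\pi(k-\pi z^2)},\qquad \beta(z)=zb(z),
\]
so that $q^2+\beta^2=k^2$. For $n\in\mathbb Z$, the roots $u_n=\sqrt{u^2+n}$
and $\beta_n=\sqrt{k^2-q(u_n)^2}$ are taken non-negative or positive
imaginary. Then $\beta_n=\beta(u_n)$ when $|u_n|^2<Q$.

The numbers $u_n$ lying in $(0,\sqrt{Q/2}\,]$ will be called {\em channels}.
For given $k$ they depend only on $u^2$ modulo $1$. Any channel $v$ can be
used as the incident one. The corresponding quasi-periodic solution of
$(\Delta+k^2)\psi=0$, defined by limiting absorption, has for $y>0$ the form
\begin{equation}
\psi_v=e^{iq(v)x-i\beta(v)y}+\sum_nR(u_n,v)\,e^{iq(u_n)x+i\beta_ny}.
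\label{rayleigh}
\end{equation}
Thus $R_n=R(u_n,u)$. For two channels put
\[
S(v',v)=\sqrt{\beta(v')/\beta(v)}\,R(v',v).
\]
Green's formula below the line $y=1$ gives the current inequality and
reciprocity,
\begin{equation}
\|S\|_{\ell^2\to\ell^2}\le1,\qquad S(v',v)=\widetilde S(v,v'),
\label{current}
\end{equation}
where $\widetilde S$ belongs to the mirror image of the grating under
$x\to-x$.

Let $G_k$ consist of the points with $f(x)+1/k\le y\le1$, together with those
points with $f(x)\le y\le 1$ which lie over a reflecting flank and satisfy
$1/k\le\operatorname{dist}(x,\mathbb Z)\le x_0/2$. We call the pair $(k,u)$
{\em $M$-tempered} if, for the grating and its mirror image and for all
channels $v$, the solutions exist and
\begin{equation}
\sup_{G_k}\big(|\psi_v|+|\nabla\psi_v|\big)\le k^Mv .
\label{tempered}
\end{equation}
The limiting matrix is
\begin{equation}
S_\infty(v',v)=-\frac{2\sqrt{vv'}}{v+v'}\,U(v)U(v').
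\label{Sinf}
\end{equation}

\begin{theorem}\label{thm}
Fix a grating and numbers $M,N>0$ and $0<\varepsilon<\gamma$. Put
$L=k^{\gamma-\varepsilon}$. The following estimates hold as $k\to\infty$,
uniformly over $M$-tempered pairs $(k,u)$ and channels $v,v'\le L$.

(a) If at least one flank is reflecting, then
\[
S(v',v)=S_\infty(v',v)+O(L^{-1/2}).
\]

(b) If both flanks are reflecting, then
\begin{equation}
S(v',v)=S_\infty(v',v)\left[1+\frac{v+v'}{L}
\left(P\Big(\frac{v'}{L},\frac vL\Big)+O(k^{-N})\right)\right].
\label{structure}
\end{equation}
Here $P$ is a polynomial depending on $k$ and on $u^2$ modulo $1$, whose
degree and coefficients are bounded independently of $k$ and $u$.
\end{theorem}

\begin{proposition}\label{prop}
(a) If $\Omega=\{y>f(x)\}$ with the Dirichlet condition, there is an $M$ such
that all pairs with $k$ large are $M$-tempered.

(b) For any grating and any $N$ there is an $M$ such that the points
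$(k,u^2\bmod1)\in[k_0,2k_0]\times\mathbb R/\mathbb Z$ which are not
$M$-tempered have measure $O(k_0^{-N})$.
\end{proposition}

Equation (\ref{main}) follows from Theorem~\ref{thm}(b) and
Proposition~\ref{prop}(a), because $b(u)/b(u_n)=1+O((u^2+u_n^2)/k)$ and
$L^2\le k$.

In the proof we put $\delta=\varepsilon/2$ and $T=k^{\gamma-\delta}$, so that
$L=k^{-\delta}T$. A quantity is {\em moderate} if it is $O(k^C)$ for some
$C$, and {\em negligible} if it is $O(k^{-N})$ for every $N$. All constants
are independent of $k$, $u$ and the channels.

\section{Exact relations}\label{exact}

The kernel of the Wiener--Hopf problem will be
\[
K(z)=1-\mu(z),\qquad \mu(z)=e^{2\pi i(u^2-z^2)}.
\]
Its zeros are the points $\pm u_n$. In the half-plane
$\Pi=\{\Im(e^{i\pi/4}z)>0\}$ define
\begin{equation}
\log W(z)=\frac1{2\pi i}\int_{-\infty}^\infty
\frac{\log\big(1-e^{2\pi iu^2-2\pi t^2}\big)}{t-e^{i\pi/4}z}\,dt .
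\label{W}
\end{equation}

\begin{lemma}\label{lemW}
The function $W$ is entire, and $W(z)W(-z)=K(z)$. Its zeros are the points
$-u_n$, and they are simple. Uniformly in $u$, one has $|W(z)|\asymp1$ for
$z\in\overline\Pi$, $|z|\ge1$, and $W(z)=O(1)$ for $|z|\le2$. For every
channel $v$,
\begin{equation}
W(v)W'(-v)=-4\pi iv,\qquad |W(v)|\asymp\min(v,1).
\label{Wv}
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u^2\notin\mathbb Z$. The logarithm in (\ref{W}) is even
in $t$, so the Plemelj formula gives $W(z)W(-z)=K(z)$ on $\partial\Pi$. This
continues $W$ to $-\Pi$ and identifies its zeros.

The logarithm is the sum of a function supported in $|t|\le1/2$ and bounded
in $L^1$, and a function bounded in the Schwartz class, both uniformly in
$u$. Hence $\log W=O(1)$ for $z\in\overline\Pi$, $|z|\ge1$. The functional
equation then bounds $W$ on $|z|=2$, and therefore inside this circle. These
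bounds allow passage to the limit $u^2\in\mathbb Z$.

Differentiating the functional equation at $-v$ gives the first relation in
(\ref{Wv}). Since $W'=O(1)$ on $[-1,1]$, it implies $|W(v)|\ge cv$ for
$v\le1$. Also $|W(v)|=|W(v)-W(-v)|\le Cv$.
\end{proof}

Expanding the logarithm in (\ref{W}) and integrating term by term shows that
at a channel $v$ the value $W(v)$ is the exponential in (\ref{U}). Therefore
\begin{equation}
S_\infty(v',v)=\frac{W(v)W(v')}{4\pi i\sqrt{vv'}\,(v+v')}.
\label{SW}
\end{equation}

Until the end of Section~\ref{factor} the right flank is reflecting, a channel
$v\le L$ is fixed, and
\[
\psi=\psi_v/W(v).
\]
By (\ref{tempered}) and (\ref{Wv}), $\psi$ and $\nabla\psi$ are moderate on
$G_k$.

Let $x_1<x_0/4$ be a small constant, to be fixed in Section~\ref{flank}.
Choose $\ell=2^{-j_0}x_1$, with $j_0$ an integer, so that
$\ell\asymp(\sqrt k\,T)^{-1/p}$. Since $1\le p\le m$,
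\begin{equation}
\sqrt k\,T\ell^p\asymp1,\qquad
T^2\ell\asymp\big(T^{2p-1}/\sqrt k\big)^{1/p}\le k^{-\delta}.
\label{scales}
\end{equation}
Let $\Gamma\subset G_k$ be the following path from $(0,1/k)$ to $(1,1/k)$. It
runs along $y=f(x)$ for $\ell\le x\le2x_1$ and along $y=f(x)+1/k$ elsewhere,
with two vertical segments joining these parts. For complex $|z|\le2T$ put
\[
e_z=e^{-iq(z)x-i\beta(z)y},\qquad
\omega_z=(e_z\partial_\nu\psi-\psi\,\partial_\nu e_z)\,ds,\qquad
I(z)=\int_\Gamma\omega_z ,
\]
where $\nu$ is the normal pointing to the upper side.

By Green's formula, $\Gamma$ can be replaced in $I$ by the horizontal segment
$y=1/k$. Inserting (\ref{rayleigh}) gives
\begin{equation}
I(u_n)=\frac{2i\beta_nR(u_n,v)}{W(v)},\qquad
I(-u_n)=-\frac{2i\beta(v)}{W(v)}\,\delta_{u_n,v}.
\label{values}
\end{equation}
The second relation is the usual null-field equation \cite{Wa}. Both hold for
imaginary $u_n$ as well. On the horizontal segment $|e_z|\asymp|\mu|^{-x}$,
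so
\begin{equation}
|\mu I|\le k^C\max(1,|\mu|).
\label{Ibound}
\end{equation}

Fix a smooth function $\theta$, equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. Define the contributions of the tip and of the flank,
\[
I_{\rm tip}=\int_\Gamma\theta(x/\ell)\,\omega_z,\qquad
I_{\rm fl}=\int_\Gamma\big[\theta(x/x_1)-\theta(x/\ell)\big]\omega_z .
\]
By (\ref{scales}), $e_z=O(1)$ on the part of $\Gamma$ with $x\le2\ell$. Hence
$I_{\rm tip}$ is moderate in the whole disc $|z|\le2T$.

Translation by one period to the left multiplies $\omega_z$ by $\mu(z)$.
Translating the remaining part $I-I_{\rm tip}-I_{\rm fl}$ in this way gives an
integral around a single crest,
\begin{equation}
F=I_{\rm tip}+I_{\rm fl}+\mu\,(I-I_{\rm tip}-I_{\rm fl})
=\mu I+K\,(I_{\rm tip}+I_{\rm fl}).
\label{F}
\end{equation}
In particular $F(\pm u_n)=I(\pm u_n)$.

\begin{lemma}\label{lemF}
The function $F$ is moderate for $|z|\le2T$, $\Im z\ge-2/k$.
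\end{lemma}

\begin{proof}
The integrand of $F$ is supported in $x_1-1\le x\le2x_1$, where
$y\le1/k-c|x|^m$ by (\ref{crest}). In the disc,
$\Im\beta(z)=2\sqrt{\pi k}\,(1+o(1))\Im z$. So for $\Im z\ge0$
\[
\log|e_z|=-4\pi x\Re z\Im z+y\Im\beta(z)
\le\big(8\pi T|x|-c\sqrt k\,|x|^m\big)\Im z+C .
\]
This is bounded above when $|x|\le T^{-2}$. When $|x|\ge T^{-2}$ the bracket
is negative, because $\sqrt k\,|x|^{m-1}\ge\sqrt k\,T^{2-2m}\ge k^\delta T$.
For $|\Im z|\le2/k$, both terms of $\log|e_z|$ are bounded.
\end{proof}

\section{Reflection from a flank}\label{flank}

The boundary condition enters through the next lemma. The test wave $e_z$
travels to the left and is turned upwards by the right flank. The upward wave
could pair only with a wave arriving from above along the reversed rays, and
(\ref{rayleigh}) contains no such wave.

\begin{lemma}\label{lemflank}
If $x_1$ is small enough, $I_{\rm fl}(z)$ is negligible for real $|z|\le T$.
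\end{lemma}

\begin{proof}
Put $\rho(X)=\theta(X/2)-\theta(X)$, which is supported in $[1,4]$. Then
$I_{\rm fl}$ is a sum of $O(\log k)$ integrals $\int\rho(x/\lambda)\omega_z$
along the flank, with $\ell\le\lambda\le x_1$. We estimate them uniformly in
$\lambda$.

{\em Scaling.} Put
\[
X=x/\lambda,\qquad Y=y/\lambda^p,\qquad \sigma=\lambda^{p-1},\qquad
\Lambda=k\lambda\sigma^2 .
\]
The flank becomes $Y=g(X)=-X^pa(\lambda X)$, and (\ref{scales}) gives
\begin{equation}
\Lambda\ge ck^\delta,\qquad T/(\sqrt k\,\sigma)\le Ck^{-\delta}.
\label{large}
\end{equation}
With ${\cal L}=\partial_Y^2+\sigma^2\partial_X^2$ one has
\[
\lambda^{2p}(\Delta+k^2)(e^{-ikx}w)=e^{-ikx}({\cal L}-2i\Lambda\partial_X)w .
\]
Moreover $e_z=e^{-ikx+i\Lambda(\xi_0X+\eta_0Y)}$, where
$\xi_0=2\pi z^2/(k\sigma^2)$ and $\eta_0=-\beta(z)/(k\sigma)$ are real and
$O(k^{-\delta})$. We look for the reflected wave in the form
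\[
V=e^{-ikx+i\Lambda\Phi}\sum_{j=0}^r\Lambda^{-j}A_j(X,Y).
\]

{\em Rays.} The phase must solve $\Phi_Y^2+\sigma^2\Phi_X^2=2\Phi_X$ and
equal $\xi_0X+\eta_0Y$ on the flank. At the point $(s,g(s))$ the gradient of
the reflected solution is
\[
(\xi,\eta)=(\xi_0,\eta_0)+\tau\,(-g',1),\qquad
\tau=-2\,\frac{g'(1-\sigma^2\xi_0)+\eta_0}{1+\sigma^2g'^2}.
\]
It is constant along the ray
\[
X(s,Y)=s+\big(Y-g(s)\big)\frac{\sigma^2\xi-1}{\eta},\qquad
\tfrac12\le s\le5,\quad g(s)\le Y\le2 .
\]
Let $\lambda,\xi_0,\eta_0\to0$ and write $a_0=a(0)$. Then $\eta$ has a
positive limit, and the rays converge, with all derivatives, to
\[
X=s-\frac{Y+a_0s^p}{2a_0ps^{p-1}}\quad(p>1),\qquad
X=s+(Y+a_0s)\frac{a_0^2-1}{2a_0}\quad(p=1).
\]
In both cases $\partial_sX\ge1/2$ for $Y\ge-a_0s^p$, and $X\ge s/2$ for
$-a_0s^p\le Y\le0$. So the limiting rays leave the flank transversally, do not
cross each other, and reach $Y=0$ at positive $X$ without meeting the flank
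again.

These properties persist when $x_1$ is small and $k$ is large. The rays then
cover a region contained in $G_k$. In this region $\Phi$ is smooth, each of
its derivatives is uniformly bounded, and $\Phi_Y\ge c>0$.

{\em Amplitudes.} We solve along the rays the transport equations
\[
2\Phi_Y\partial_YA_j+2(\sigma^2\Phi_X-1)\partial_XA_j+({\cal L}\Phi)A_j
=i{\cal L}A_{j-1},\qquad A_{-1}=0 .
\]
In the Dirichlet case take $A_0=\rho$ and $A_j=0$, $j>0$, on the flank, so
that $V=\rho e_z$ there.

In the Neumann case we require $\partial_\nu V=\rho\,\partial_\nu e_z$. After
removing $e^{-ikx}$, the normal derivative is proportional to
$\partial_Y-\sigma^2g'\partial_X+i\Lambda g'$. Its leading coefficient on $V$
is
\[
i\Lambda\big(\eta+g'(1-\sigma^2\xi)\big)=i\Lambda\big(-g'+o(1)\big),
\]
and $|g'|\ge c$. The boundary values of the $A_j$ can therefore be chosen
recursively so that the requirement holds up to $O(k^C\Lambda^{-r})$.

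In both cases the $A_j$ are supported on the rays with $1\le s\le4$ and have
uniformly bounded derivatives. Moreover
$(\Delta+k^2)V=O(k^C\Lambda^{-r})$, with the exponent $C$ independent of $r$.

{\em Green's formula.} Applied to $\psi$ and $\theta(Y)V$, it gives
\begin{equation}
\int\rho\,\omega_z=\iint\psi\,\big[\partial_y^2,\theta(Y)\big]V\,dx\,dy
+O(k^C\Lambda^{-r}).
\label{green}
\end{equation}
The commutator term is $e^{-ikx+i\Lambda\Phi}$ times a moderate constant and
an amplitude with bounded derivatives, supported in $1\le Y\le2$. There we
insert the expansion (\ref{rayleigh}) and integrate by parts in $Y$.

Consider an order with $u_n\ne v$, and let $c_n$ be its coefficient in $\psi$.
The $Y$-derivative of the total phase is $\Lambda\Phi_Y+\beta_n\lambda^p$. Its
real part is at least $c\Lambda$, and its further derivatives are
$O(\Lambda)$. So $r$ integrations bound this term by
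$O(k^C\Lambda^{-r})\,|c_n|e^{-\lambda^p\Im\beta_n}$. The numbers
$c_ne^{i\beta_n/k}$ are Fourier coefficients of $\psi$ on $y=1/k$, so they are
uniformly moderate. Since $\lambda^p\ge2/k$ and
$\sum_ne^{-\Im\beta_n/k}=O(k)$, the sum over these orders is
$O(k^C\Lambda^{-r})$.

The two terms with $u_n=v$ are kept together. Their sum is $e^{iq(v)x}d(y)$,
where $d$ and $d'$ are moderate and $d''=-\beta(v)^2d$. By (\ref{large}),
$\partial_Y^jd=O(k^C(k^{-\delta}\Lambda)^j)$. Treating $d$ as an amplitude,
we gain $k^{-\delta}$ at each integration by parts.

Thus (\ref{green}) is $O(k^{C-r\delta})$, and $r$ is arbitrary.
\end{proof}

\section{Approximate factorization}\label{factor}

Define
\begin{equation}
E(z,v)=\frac{2\pi F(z)}{\sqrt{b(z)b(v)}\;W(z)}-\frac1{z+v}.
\label{E}
\end{equation}
By (\ref{values}), $F$ vanishes at every zero of $W$ in the disc except $-v$.
At $-v$ the first term has residue $1$, by (\ref{values}) and (\ref{Wv}).
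Hence $E$ is analytic for $|z|<2T$. Evaluating it at a channel $v'$ and using
(\ref{SW}) gives the exact relation
\begin{equation}
S(v',v)=S_\infty(v',v)\big[1+(v+v')E(v',v)\big].
\label{SE}
\end{equation}
The next lemma takes the place of Liouville's theorem in the Wiener--Hopf
method.

\begin{lemma}\label{lempoly}
For every $N$ there is a constant $D$ such that $E(\cdot,v)$ differs on
$[0,L]$ by $O(k^{-N})$ from a polynomial of degree at most $D$.
\end{lemma}

\begin{proof}
Let $E_-$ be given by (\ref{E}) with $F$ replaced by
$F_-=\mu I+KI_{\rm tip}$. By (\ref{Ibound}),
\begin{equation}
|F_-|\le k^C\max(1,|\mu|).
\label{Fminus}
\end{equation}
By (\ref{F}),
\[
E-E_-=\frac{2\pi W(-z)I_{\rm fl}(z)}{\sqrt{b(z)b(v)}} .
\]
So $E_-$ is analytic as well. Lemma~\ref{lemW} implies that $W$ is bounded on
the real axis. By Lemma~\ref{lemflank}, $E-E_-$ is therefore negligible on
$[-T,T]$.

We claim that in the disc $|z|\le T+1$ the function $E$ is moderate for
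$\Im z\ge-1/k$, and $E_-$ is moderate for $\Im z\le0$. At most two of the
points $\pm u_n$ lie within $2/k$ of a given point of this disc. So we can
surround the point by a circle of radius between $1/(2k)$ and $1/k$ which
stays at distance at least $1/(20k)$ from all $\pm u_n$. On this circle
$\operatorname{dist}(z^2-u^2,\mathbb Z)\ge ck^{-2}$, and hence
\[
|K|\ge ck^{-2}\max(1,|\mu|).
\]
If $z\in-\Pi$ or $|z|\le1$, then $W(-z)$ is bounded, and
\begin{equation}
\frac1{|W(z)|}=\frac{|W(-z)|}{|K(z)|}\le\frac{Ck^2}{\max(1,|\mu|)}.
\label{invW}
\end{equation}
At the remaining points $1/W=O(1)$. At those of them with $\Im z\le1/k$, the
factor $|\mu|=e^{4\pi\Re z\Im z}$ is bounded, so (\ref{invW}) holds there too.
Lemma~\ref{lemF} and (\ref{Fminus}) now bound $E$ and $E_-$ on the respective
circles. The maximum principle proves the claim.

Let $H(z)$ be the Cauchy integral over $|\zeta|=T$ of the function equal to
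$E$ on the upper arc and to $E_-$ on the lower arc. Its $j$th Taylor
coefficient is $O(k^CT^{-j})$. Adding Cauchy's formulas for the two half-discs
gives, for $z$ in the upper one,
\[
E(z,v)=H(z)+\frac1{2\pi i}\int_{-T}^T\frac{(E-E_-)(t)}{t-z}\,dt .
\]
Take $z=v'+ik^{-N'}$ with $0\le v'\le L$ and $N'$ fixed. The last integral is
negligible. The derivatives of $E$ and $H$ are moderate between $v'$ and $z$,
so $E(v',v)=H(v')+O(k^{C-N'})$. Since $L/T=k^{-\delta}$, truncating the Taylor
series of $H$ at degree $D$ costs $O(k^{C-D\delta})$. It remains to take $N'$
and $D$ large.
\end{proof}

\section{Small-angle reflection coefficients}\label{small}

So far the polynomial in Lemma~\ref{lempoly} is only known to be moderate. We
now bound it by current conservation, which completes the proof of
Theorem~\ref{thm}. We may take $N\ge2$.

Let $J$ be the set of channels in $[L/2,L]$. It has $\asymp L^2$ elements,
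with spacings $\asymp1/L$. After rescaling by $L$, an average over $J$ is
comparable with a Riemann sum over $[1/2,1]$. All norms on a
finite-dimensional space are equivalent, so every polynomial $P$ of degree at
most $D$ satisfies
\begin{equation}
\sup_{[0,L]}|P|^2\le\frac C{L^2}\sum_{w\in J}|P(w)|^2 .
\label{norms}
\end{equation}
By (\ref{SW}) and (\ref{SE}),
\begin{equation}
E(v',v)=\frac{4\pi i\sqrt{vv'}}{W(v)W(v')}\,S(v',v)-\frac1{v+v'} .
\label{ES}
\end{equation}

{\em One reflecting flank.} By reciprocity and the symmetry of $S_\infty$, we
may assume that it is the right one. Lemma~\ref{lemW} gives $|W|\asymp1$ on
$J$, and $|W(w)|^2\le Cw$ for every channel $w$. Hence (\ref{current}) and
(\ref{ES}) imply
\[
\sum_{v'\in J}|E(v',v)|^2\le\frac{CLv}{|W(v)|^2}.
\]
By Lemma~\ref{lempoly} and (\ref{norms}), $|E(v',v)|\le C\sqrt{v/L}/|W(v)|$
for all $v'\le L$. Therefore
\[
|S-S_\infty|=\frac{|W(v)W(v')E(v',v)|}{4\pi\sqrt{vv'}}
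\le\frac{C|W(v')|}{\sqrt{v'L}}\le CL^{-1/2}.
\]
This is part (a).

{\em Two reflecting flanks.} Lemma~\ref{lempoly} now applies to the mirror
image as well. By (\ref{current}) and (\ref{ES}), the function $\widetilde E$
of the mirror image satisfies $\widetilde E(v,v')=E(v',v)$ on channels. So $E$
is within $O(k^{-N})$ of a polynomial of degree at most $D$ in each variable
separately.

Choose $w_0,\ldots,w_D\in J$ at mutual distances at least $cL$. Their Lagrange
polynomials $l_i$ are bounded on $[0,L]$. Interpolating in one variable and
then in the other gives, for all channels $v,v'\le L$,
\[
E(v',v)=P_1(v',v)+O(k^{-N}),\qquad
P_1(v',v)=\sum_{i,j}l_i(v')l_j(v)E(w_i,w_j).
\]

Regard $E$ and $P_1$ as matrices indexed by $J$. Both terms in (\ref{ES}) have
operator norm $O(L)$, and hence so has $P_1$. But the rank of $P_1$ is at most
$D+1$, so its Hilbert--Schmidt norm is also $O(L)$. Applying (\ref{norms}) in
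both variables, we find
\[
\sup_{[0,L]^2}|P_1|^2\le\frac C{L^4}\sum_{v,v'\in J}|P_1(v',v)|^2
\le\frac C{L^2}.
\]
Thus $P(s',s)=LP_1(Ls',Ls)$ has bounded coefficients. Since $N$ is arbitrary,
(\ref{SE}) gives (\ref{structure}). \qed

\section{Polynomial bounds on the field}\label{bounds}

This section proves Proposition~\ref{prop}. Let $k_0\le k\le2k_0$. Define
$G'$ as one period of the set obtained like $G_k$, but with $1/k$, $x_0/2$ and
the height $1$ replaced by $1/(4k_0)$, $3x_0/4$ and $2$. On the scale $1/k_0$
the flanks are uniformly smooth near $G'$, by (\ref{flankdef}). Interior and
boundary elliptic estimates on discs of radius $c/k_0$ give
\begin{equation}
\sup_{G_k}\big(|\psi_v|+|\nabla\psi_v|\big)\le Ck_0^2\|\psi_v\|_{L^2(G')}.
\label{elliptic}
\end{equation}

For part (a) we use a theorem of Zhu and Hu \cite[Theorem 3.1]{ZH}. For a
periodic Lipschitz graph with the Dirichlet condition, $k\ge1$ and any grazing
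angle $\varphi$, it bounds the $H^1$ norm of the solution in a cell of fixed
height by $Ck^{7/2}\sin\varphi$. For the channel $v$ one has
$\sin\varphi\le2v/\sqrt Q$, so (\ref{tempered}) follows from (\ref{elliptic}).

Part (b) is an instance of the principle that trapping has only a polynomial
effect at most frequencies \cite{LSW}. We derive it from the following
estimate \cite[Lemma 3.1]{AENSS}. If ${\cal H}$ is self-adjoint and $B_1,B_2$
are Hilbert--Schmidt, then $B_1({\cal H}-{\cal E}-i0)^{-1}B_2$ exists in
Hilbert--Schmidt norm for almost every real ${\cal E}$, and
\begin{equation}
\big|\{{\cal E}:\|B_1({\cal H}-{\cal E}-i0)^{-1}B_2\|_{HS}>t\}\big|
\le\frac Ct\,\|B_1\|_{HS}\|B_2\|_{HS}
\label{weak}
\end{equation}
with a universal constant.

Fix the quasi-momentum $q(u)$ modulo $2\pi$. Let ${\cal H}=-\Delta\ge0$ act on
one period of $\Omega$ with this quasi-momentum. Local $H^2$ regularity gives
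$|w|\le Ck_0\|({\cal H}+1)w\|$ at each point of $G'$. Hence
$B_1=1_{G'}({\cal H}+1)^{-1}$ has Hilbert--Schmidt norm $O(k_0)$. Let $B_2$ be
the embedding into $L^2$ of the quasi-periodic $H^2$ functions supported in
$2\le y\le3$. Its Hilbert--Schmidt norm is bounded.

Let $\psi^{\rm in}$ be the incident wave multiplied by $1-\theta(y-1)$, and
put $h=(\Delta+k^2)\psi^{\rm in}$. Then $h$ is supported in $2\le y\le3$,
$\|h\|_{H^2}\le Ck_0^3$, and
\[
\psi_v=\psi^{\rm in}+({\cal H}-k^2-i0)^{-1}h .
\]
The resolvent identity gives on $G'$
\[
\psi_v=B_1h+(k^2+1)B_1({\cal H}-k^2-i0)^{-1}B_2h .
\]
Take $t=k_0^N$ in (\ref{weak}). Outside a set of $k$ of measure $O(k_0^{-N})$
we obtain $\|\psi_v\|_{L^2(G')}\le Ck_0^{N+5}$, for all channels at once.

Do the same for the mirror image and integrate over the quasi-momentum. At
fixed $k$ this is integration over $u^2$ modulo $1$. Finally, discard the
values of $u^2$ for which some channel is smaller than $k_0^{-N}$. They have
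measure $k_0^{-2N}$. On the remaining set (\ref{elliptic}) gives
(\ref{tempered}) with $M=2N+8$. \qed

\section{Scattering on half-planes}\label{planes}

Let Dirichlet half-planes issue from the points $(j,0)$ in the direction
$(\cos\alpha,-\sin\alpha)$, with fixed $0<\alpha<\pi$. For $\alpha\ne\pi/2$
one flank is reflecting, so Theorem~\ref{thm}(a) applies. Here the exact
solution allows us to remove the exceptional set and to find the first
correction. We factorize the kernel along steepest-descent paths. Uniform
high-frequency factorizations of this kernel were developed for blade cascades
by Peake and Kerschen \cite{PK}.

By reciprocity we may take $\alpha<\pi/2$. Put $\omega=k\cos t$. Let
${\cal K}(\omega)$ be the Wiener--Hopf factor of
\[
{\cal D}=k\sin t\;
\frac{\cos(k\sin\alpha\sin t)-\cos(k\cos\varphi-k\cos\alpha\cos t)}
{\sin(k\sin\alpha\sin t)}
\]
which is regular, zero-free and of algebraic growth in the upper half-plane.
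The solution of Carlson and Heins, as quoted in Section~3 of \cite{BS}, can be
written for all $n$ as
\begin{equation}
R_n=\frac{{\cal K}(\omega')}{(\omega_n-\omega'){\cal K}'(\omega_n)},\qquad
\omega'=k\cos(\alpha-\varphi),\quad\omega_n=k\cos(\alpha+\varphi_n).
\label{CHformula}
\end{equation}
Our ${\cal K}$ is $(\omega-\omega_0)K(\omega)$ in the notation of \cite{BS}.

One has ${\cal D}=-ik\sin t\;d_1d_2/d_3$, where
\[
d_1=1-e^{ik[\cos(t-\alpha)-\cos\varphi]},\quad
d_2=1-e^{ik[\cos(t-\pi+\alpha)+\cos\varphi]},\quad
d_3=1-e^{2ik\sin\alpha\sin t}.
\]
The upper factor of $\sin t$ is $\cos(t/2)$, up to a constant. The logarithm
of the upper factor of $d_j$ is the Cauchy integral
\begin{equation}
\frac1{4\pi i}\int\log d_j(t')
\Big[\cot\frac{t'-t}2+\cot\frac{t'+t}2\Big]dt',
\label{cauchy}
\end{equation}
taken along the image of the real $\omega$ axis.

Each exponent above is $ikr_j\cos(t-t_j)$ plus an imaginary constant, with
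$r_j>0$ and $t_j=\alpha$, $\pi-\alpha$, $\pi/2$ respectively. Limiting
absorption makes the contour pass above the real zeros of $d_j$ for $t'<t_j$
and below them for $t'>t_j$. These are the sides on which the exponential has
modulus less than $1$. The contour can therefore be moved to the path
\[
\sin\frac{t'-t_j}2=\frac{e^{-i\pi/4}s}{\sqrt{Qr_j}},
\]
with $s$ running from $+\infty$ to $-\infty$. On this path the exponential has
modulus $e^{-2\pi s^2}$, so $\int|\log d_j|\,|dt'|=O(Q^{-1/2})$, uniformly in
$\varphi$.

Let $t$ lie in a small fixed disc about $\alpha$. For $j=2,3$ the disc lies on
the side of the path that corresponds to the upper half-plane, because
$\alpha<t_j$, and it is at a fixed distance from the path. So (\ref{cauchy})
is $O(Q^{-1/2})$. For $j=1$ put $z=\sqrt Q\sin((t-\alpha)/2)$, so that
$d_1=K(z)$. The kernel in (\ref{cauchy}) differs from $dz'/(2\pi i(z'-z))$ by
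a bounded multiple of $dt'$, analytic in $t$. By (\ref{W}), the latter kernel
gives $\log W(-z)$. Hence
\[
{\cal K}={\rm const}\cdot\cos(t/2)\,W(-z)\,e^{\chi(t)},
\]
where $\chi$ is analytic and $O(Q^{-1/2})$ in the disc.

Substituting this into (\ref{CHformula}) and using (\ref{Wv}), we obtain
\[
R_n=\frac{W(u)W(u_n)}{2ik\sin\varphi_n}
\left[\frac1{\sin\frac{\varphi+\varphi_n}2}
+\frac1{\sin\big(\alpha+\frac{\varphi_n-\varphi}2\big)}\right]
e^{\chi(\alpha-\varphi)-\chi(\alpha+\varphi_n)} .
\]
The last exponent is $O((\varphi+\varphi_n)Q^{-1/2})$. Expanding the sines
gives, for all large $Q$ and all channels $v,v'\le c\sqrt Q$,
\begin{equation}
S(v',v)=S_\infty(v',v)\left[1+\frac{v+v'}{\sqrt Q\,\sin\alpha}
+O\Big(\frac{(v+v')(1+v+v')}{Q}\Big)\right].
\label{correction}
\end{equation}
The limit of $|R_n|^2$ studied in \cite{BS} is therefore the squared modulus
of the leading term of (\ref{main}). Equation (\ref{correction}) also shows
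that an error of order $k^{-1/2}$ does occur for a sharp crest.

For $\alpha=\pi/2$ neither flank is reflecting, and the limit fails, as was
observed in \cite{BS}. Indeed, when $k\cos\varphi\in\pi\mathbb Z$, the
difference of the waves incident from the left and from the right vanishes on
the half-planes and is not reflected. By symmetry the backward amplitude then
equals $R_0$, so $|R_0|^2\le1/2$. On the other hand $|U(u)|^4\to1$ as $u\to0$.
In the proof above, this is the case in which the reflected rays of
Section~\ref{flank} stay horizontal.

\section{Summary}\label{summary}

The small-angle limit found by Bogomolny and Schmit for half-planes holds,
with its phases, for general gratings with one crest per period and at least
one reflecting flank. It is the same for Dirichlet and Neumann conditions, and
it depends neither on the shape of the crest nor on the structure below it.
For Dirichlet graphs no parameters are excluded. In general one excludes a set
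whose measure can be made smaller than any prescribed power of $1/k$.

With two reflecting flanks the relative error at fixed $u$ and $n$ is
$O(k^{-1/(4m-2)+\varepsilon})$. The uniform estimate extends to angles of
order $k^{-\varepsilon}$ for corners and $k^{-1/3-\varepsilon}$ for crests of
non-zero curvature. This range contains a growing number of channels, yet to
any power of $1/k$ the whole block of the scattering matrix is fixed by one
polynomial of bounded degree, Eq.~(\ref{structure}).

For half-planes the first correction is given by (\ref{correction}). We have
not computed the polynomial for other shapes, nor proved that the exponent is
optimal when $m>1$. The large-angle amplitudes, which depend on the shape of
the grating, are not treated here.

\end{document}
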